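# On the Existence and Non-existence of Transonic Shocks for Steady Isothermal Euler Flows in a Horizontal Flat Nozzle under Vertical Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider transonic shocks in a flat horizontal nozzle under a small gravity $g$, with the entrance and exit pressures perturbed by amounts of order $\sigma$. The main theorem of Fang and Gao (arXiv:2112.02558) asserts that, for a class of such data, a shock solution exists whenever $0<\sigma\le g^3$. We show that this theorem is false as stated: for the same data there is no shock solution, small or large, when $\sigma\le cg$. Their argument treats a different, nonlocal exit condition, which enters in the passage to Lagrangian coordinates. For that condition we give a short proof of existence, local uniqueness and their formula for the shock position, in the larger range $\sigma\le cg$. It uses one contraction around a constant state and one exact flux identity. The same proof solves the original problem when $\sigma$ is a large multiple of $g$.

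## 1. Introduction

The question studied here is whether vertical gravity selects the position of a transonic shock in the nozzle $\mathcal D=(0,L)\times(0,1)$ when the exit pressure is prescribed. The gas is isothermal, $p=\rho$, and obeys

$$
(\rho u)_x+(\rho v)_y=0,\quad (\rho u^2+p)_x+(\rho uv)_y=0,\quad (\rho uv)_x+(\rho v^2+p)_y=-\rho g. \tag{1.1}
$$

On a shock front $x=\varphi(y)$ the Rankine–Hugoniot (R-H) conditions read

$$
[\rho u]=\varphi'[\rho v],\qquad [\rho u^2+p]=\varphi'[\rho uv],\qquad [\rho uv]=\varphi'[\rho v^2+p]. \tag{1.2}
$$

Write $(u,v)=q(\cos\theta,\sin\theta)$ and $U=(p,\theta,q)$. Let $\mathcal D_-$ and $\mathcal D_+$ be the parts of $\mathcal D$ to the left and right of the front.

**The free boundary problem ⟦SP⟧.** Given $U_{\rm in}$ and $P_{\rm out}$, find a front $0<\varphi<L$ and weak solutions $U_\pm$ of (1.1) in $\mathcal D_\pm$ such that (1.2) holds, $v=0$ on the walls, $U_-=U_{\rm in}$ at $x=0$, and $p_+=P_{\rm out}$ at $x=L$.

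A *transonic shock solution* is required to satisfy $\rho>0$, $u>0$ and $q_->1>q_+$ up to the boundary, and

$$
\varphi\in C^1[0,1],\quad U_-\in C^1(\overline{\mathcal D_-}),\quad U_+\in C^0(\overline{\mathcal D_+}),\quad p_+,\theta_+\in H^1(\mathcal D_+). \tag{1.3}
$$

This class contains the one used by Fang and Gao [5]. It involves no smallness condition.

### 1.1. Steady normal shock solutions and a flux identity

Fix $q_0>1$ and put $a=1/q_0$, $\kappa=q_0^2-1$. With the normalization $p_0q_0=1$ of [5], the states

$$
\bar U_-=(ae^{-gy},0,q_0),\qquad \bar U_+=(q_0e^{-gy},0,a)
$$

are joined by a normal shock at any position. Other solutions are constrained by the following identity.

**Lemma 1.1.** *If $U_{\rm in}=(P_{\rm in},0,q_0)$, then every transonic shock solution, whatever its exit pressure, satisfies*

$$
q_0^2\int_0^1p\,(u-a)^2\,dy=\kappa\int_0^1\big(q_0^2P_{\rm in}-p\big)\,dy\qquad\text{at }x=L. \tag{1.4}
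$$

*Proof.* By (1.1), (1.2) and the wall condition, $\int_0^1\rho u\,dy$ and $\int_0^1(\rho u^2+p)\,dy$ take the same values at both ends of the nozzle. Hence so does the integral of

$$
\rho u^2+p-2a\rho u=p(u-a)^2+\kappa a^2p .
$$

At the entrance this expression equals $\kappa P_{\rm in}$. ∎

### 1.2. The small perturbation problem

**The problem ⟦FBP⟧** is ⟦SP⟧ with the data of [5]:

$$
U_{\rm in}=(P_{\rm in},0,q_0),\qquad P_{\rm in}=ae^{-gy}+\sigma P_I,\qquad P_{\rm out}=q_0^2\big(P_{\rm in}+g\sigma P_E\big). \tag{1.5}
$$

Here $P_E\in C^{2,\alpha}[0,1]$ is fixed, while $P_I$ depends on $g$. The hypotheses of [5] amount to the following, with bounds uniform in $g$.

- **(A1)** $P_I$ is bounded in $C^{2,\alpha}[0,1]$, and $P_I'+gP_I=0$ at $y=0,1$.
- **(A2)** $P_I$ has a positive lower bound, $P_I'+gP_I<0$ in $(0,1)$, and $P_I'$ has a negative upper bound on each compact subset of $(0,1)$.

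Extend $P_I$ to an even $2$-periodic function $\tilde P$, set $\xi_1=\sqrt\kappa$, and let

$$
p^\aleph=\tfrac12\Big(\tilde P\big(\eta-\tfrac{\xi}{\xi_1}\big)+\tilde P\big(\eta+\tfrac{\xi}{\xi_1}\big)\Big),\qquad
\theta^\aleph=\tfrac{\xi_1}{2q_0}\Big(\tilde P\big(\eta-\tfrac{\xi}{\xi_1}\big)-\tilde P\big(\eta+\tfrac{\xi}{\xi_1}\big)\Big).
$$

These functions solve

$$
p^\aleph_\eta+q_0\theta^\aleph_\xi=0,\qquad q_0\theta^\aleph_\eta+\kappa p^\aleph_\xi=0, \tag{1.6}
$$

with data $(P_I,0)$ at $\xi=0$ and with $\theta^\aleph=0$ at $\eta=0,1$. Put $D(\xi,\eta)=P_I(\eta)-p^\aleph(\xi,\eta)$ and

$$
\mathcal P=\kappa q_0\int_0^1P_E\,dy,\qquad
\mathcal R(\xi)=-\kappa^2\int_0^1\!\!\int_0^\xi\theta^\aleph(\tau,\eta)\,d\tau\,d\eta,\qquad
\mathcal Q(\xi)=\frac{\kappa^4}{q_0^2}\int_0^1D(\xi,\eta)^2\,d\eta .
$$

Theorem 1.8 of [5] asserts that, under (A1), (A2) and

$$
\mathcal R(\xi_1)<\mathcal P<\mathcal R(0)=0, \tag{1.7}
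$$

the problem ⟦FBP⟧ has a solution for all small $g$ and all $0<\sigma\le g^3$. Our first result shows that this assertion cannot be proved as it stands.

**Theorem 1.2.** *Assume (A1) and $\mathcal P\neq0$. There is $c_0>0$ such that ⟦FBP⟧ has no transonic shock solution if $0<g\le c_0$ and $0<\sigma\le c_0g$.*

**Remark 1.3.** The hypotheses of [5] are not empty: take $P_I=e^{-gy}(2+\cos\pi y)$ and let $P_E$ be a small negative constant. Solutions with $U_+-\bar U_+=O(\sigma)$, as claimed in [5], are excluded at once. Indeed, for the data (1.5) the identity (1.4) becomes

$$
q_0\int_0^1P_{\rm out}\,\big(u(L,y)-a\big)^2\,dy=-g\sigma\mathcal P, \tag{1.8}
$$

and the left side would be $O(\sigma^2)=o(g\sigma)$.

**Remark 1.4.** The discrepancy arises in the formulation of the Lagrangian problem ⟦FBPL⟧ in [5, §2.1]. There $P_{\rm out}(Y_L)$ is replaced by an expression $\bar p_+(\eta)+P_e^\sharp$, which is used in the rest of that paper. Put $P_e=P_{\rm out}-q_0e^{-gy}$. In Eulerian terms the expression is

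$$
q_0-gq_0\int_0^y(\rho u)(L,\tau)\,d\tau+P_e(y)+g\int_0^yP_e(\tau)\,d\tau .
$$

So the condition actually imposed is

$$
p(L,y)=P_{\rm out}(y)+g\int_0^y\big(P_{\rm out}(\tau)-q_0(\rho u)(L,\tau)\big)\,d\tau . \tag{1.9}
$$

It agrees with $p=P_{\rm out}$ only if $u(L,\cdot)\equiv a$. The extra term has size $g\sigma$, exactly the order at which the shock position is determined. All our comments concern the arXiv version of [5].

Let ⟦FBP′⟧ denote ⟦FBP⟧ with the exit condition (1.9). For this problem the conclusion of Fang and Gao holds.

**Theorem 1.5.** *Assume (A1), (A2) and (1.7), and let $\beta>2$. Let $\bar\xi_*\in(0,\xi_1)$ solve $\mathcal R(\bar\xi_*)=\mathcal P$, and suppose that $2d\le\bar\xi_*\le\min\{L,\xi_1\}-2d$ for a fixed $d>0$. There are $c_0,C>0$ such that, for $0<g\le c_0$ and $0<\sigma\le c_0g$, the problem ⟦FBP′⟧ has a transonic shock solution with $|\varphi(0)-\bar\xi_*|\le C(g+\sigma/g)$ and*

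$$
\|U_--\bar U_-\|_{C^2}+\|(p_+-\bar p_+,\theta_+)\|_{W^{1,\beta}}+\|q_+-a\|_{C^0}+\|\varphi'\|_{W^{1-1/\beta,\beta}}\le C\sigma . \tag{1.10}
$$

*It is the only solution with $d\le\varphi(0)\le\min\{L,\xi_1\}-d$ for which the left side of (1.10) is at most $c_0$.*

The condition involving $d$ spells out two assumptions that are implicit in [5]: the root lies inside the nozzle, and (1.7) holds uniformly in $g$. For the true pressure condition, existence holds once the inequality between $\sigma$ and $g$ is reversed.

**Theorem 1.6.** *Assume (A1), (A2) and $\mathcal P<0$, and let $\beta>2$. There is $\lambda_0$ such that, for each fixed $\lambda\ge\lambda_0$ and all sufficiently small $g$, the problem ⟦FBP⟧ with $\sigma=\lambda g$ has a transonic shock solution. It satisfies (1.10) and $\lambda\mathcal Q(\varphi(0))=-\mathcal P+O(g)$.*

The existence proof constructs a shock through each given point of the lower wall, leaving a constant factor in the exit pressure free. This needs no accuracy at order $g\sigma$, so gravity is treated as a small error and the linear problem is the Cauchy–Riemann system. Lemma 1.1 then gives the free factor to second order from first-order information. Three ingredients of [5] are no longer needed: the linearized free boundary problem, the theory of a coupled elliptic-hyperbolic system with variable coefficients, and the iteration that relocates the shock at each step. Accordingly, the estimates in [5] that compare the solution with the linearized one are not restated.

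The exit pressure problem goes back to Courant and Friedrichs [4]. For divergent nozzles see Li–Xin–Yin [10], and for flat ones Chen–Feldman [1] and Chen [2]. The Lagrange transformation and the elliptic system for pressure and flow angle are standard; see [2, 10]. The device of fixing a point of the front and freeing a constant in the exit pressure is also known; see Chen–Yuan [3]. Fang and Xin [9] determined the shock position from a linearized free boundary problem. Their scheme underlies [5], the work [7] on large gravity, and the work [13] on small horizontal forces, which traces the solvability condition to conservation of mass. Rotating flows are treated in [14]. The papers [7, 13, 14] concern other data, and we make no claim about them. The closest precedents for Theorem 1.2 are the uniqueness theorems of Fang–Liu–Yuan [8] and Fang–Gao–Xiang [6]. From them we take the idea of controlling large solutions through the shock polar. We combine it with the classical device of bounding a Dirichlet integral by the integral of a Jacobian.

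### 1.3. Outline of the paper

Section 2 reformulates the problem and reduces the three theorems to an existence result and an a priori estimate. Section 3 solves a linear problem. Section 4 proves the existence result. Section 5, which is needed only for Theorem 1.2, proves the a priori estimate.

Throughout, $\epsilon=g+\sigma$ is small. The constants $c,C>0$ do not depend on $g$, $\sigma$ or the solution.

## 2. The Lagrange transformation and the main results

### 2.1. Reformulation by the Lagrange transformation

Define $\psi$ by $d\psi=\rho u\,dy-\rho v\,dx$ and $\psi(0,0)=0$. The total flux is $M=q_0\int_0^1P_{\rm in}\,dy=1+O(\epsilon)$. The coordinates $(\xi,\eta)=(x,\psi/M)$ range over $\Omega=(0,L)\times(0,1)$, and we write $\partial_\psi=M^{-1}\partial_\eta$. The height $y=Y(\xi,\eta)$ satisfies

$$
dY=\tan\theta\,d\xi+\frac{d\psi}{\rho u}. \tag{2.1}
$$

The change of variables is $C^1$ on each side of the front. It turns (1.1) into $r_1=r_2=r_3=0$, where

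$$
r_1=(\tan\theta)_\psi-\Big(\frac1{\rho u}\Big)_\xi,\qquad r_2=\Big(u+\frac1u\Big)_\xi-(\rho\tan\theta)_\psi,\qquad r_3=v_\xi+\rho_\psi+\frac gu .
$$

Introduce

$$
h=\ln\rho+gY,\qquad B=\tfrac12q^2+h,\qquad V=(h,\theta,q).
$$

The background states become the constants $\bar V_\pm=(\bar h_\pm,0,q_0^{\mp1})$, with $\bar h_\pm=\pm\ln q_0$. The derivatives along and across the flow are

$$
\partial_s=\cos\theta\,\partial_\xi,\qquad \partial_n=-\sin\theta\,\partial_\xi+\rho q\,\partial_\psi .
$$

**Lemma 2.1.** *On each side of the front, a transonic shock solution satisfies*

$$
B_\xi=0,\qquad Y_\xi=\tan\theta, \tag{2.2}
$$

$$
q^2\theta_s+h_n=0,\qquad \theta_n-(q^{-2}-1)h_s=g\sin\theta . \tag{2.3}
$$

*Conversely, let $h,\theta,Y\in H^1$ and $q>0$ be continuous, with $|\theta|<\pi/2$. Suppose they satisfy (2.2)–(2.3), with $\rho=e^{h-gY}$, to the right of a $C^1$ curve $\xi=\phi(\eta)$, and that (2.1) holds along this curve. Then (2.1) and $r_1=r_2=r_3=0$ hold throughout.*

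*Proof.* In both directions $q_\xi\in L^2$, by $r_1=0$ or by $B_\xi=0$, so the chain rule applies. It gives

$$
\begin{aligned}
u(r_2+\rho r_1)+vr_3&=B_\xi &&\text{if }Y_\xi=\tan\theta,\\
\rho q\cos^2\theta\;r_1&=\theta_n-(q^{-2}-1)h_s-g\sin\theta &&\text{if (2.2) holds},\\
q\,r_3&=q^2\theta_s+h_n &&\text{if (2.1) and (2.2) hold}.
\end{aligned}
$$

The first assertion follows. For the converse, the second line gives $r_1=0$, so the right side of (2.1) is a closed form. One of its primitives agrees with $Y$ on the curve and has the same $\xi$-derivative, hence equals $Y$. The third and first lines now give $r_3=r_2=0$. ∎

### 2.2. The R-H conditions

Let $t$ be the angle from the normal $(1,-\varphi')$ to the incoming velocity, and let $m=q_-\cos t$ be the incoming normal speed. Where $m>0$, the conditions (1.2) say that the mass flux, the tangential velocity and $m+1/m$ do not jump. Since $q_+<q_-$, the outgoing normal speed is $1/m$, and $m>1$. At a wall $m>0$, so by continuity $m>1$ along the whole front. Thus (1.2) is equivalent to

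$$
h_+=h_-+2\ln m,\qquad q_+^2=q_-^2-m^2+m^{-2},\qquad \theta_+=\theta_-+\arctan(m^2\tan t)-t, \tag{2.4}
$$

where $\varphi'=\tan(t-\theta_-)$. The middle relation may be replaced by

$$
B_+=B_-+J(m),\qquad J(m)=\tfrac12(m^{-2}-m^2)+2\ln m,\qquad J'(m)=-\frac{(m^2-1)^2}{m^3}. \tag{2.5}
$$

Along the front, $\psi$ increases at the rate $\rho_-m$ per unit length. So in $\Omega$ the front is a graph $\xi=\phi(\eta)$, and the formula for $\varphi'$ becomes

$$
\phi'=\frac{M\sin(t-\theta_-)}{\rho_-m}. \tag{2.6}
$$

At $t=0$ we have $\partial\theta_+/\partial t=q_-^2-1>0$. Hence, for small $t$ and for $V_-$ near $\bar V_-$, the last relation in (2.4) is equivalent to $t=T(\theta_+,V_-)$. The function $T$ is smooth, and $|T|$ is comparable to $|\theta_+-\theta_-|$.

### 2.3. The supersonic flow in $\Omega$

We use the classical theory of hyperbolic mixed problems [11, 12] in the following form. Consider $W_\xi+A(\eta,W)W_\eta=F(\eta,W)$ on $\overline\Omega$, where $F(\eta,0)=0$ and the coefficients and a basis of eigenvectors are $C^3$. Suppose that each characteristic speed vanishes either nowhere or identically, and that homogeneous boundary conditions determine the incoming characteristic components. Then initial data that are small in $C^2$ and compatible to second order have a unique $C^2$ solution, with $\|W\|_{C^2}\le C\|W(0,\cdot)\|_{C^2}$.

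Define $Y_0(\eta)$ by $q_0\int_0^{Y_0}P_{\rm in}\,dy=M\eta$. Then $Y_0=\eta+O(\epsilon)$ in $C^3$.

**Lemma 2.2.** *Under (A1), the entrance data and the wall condition determine a supersonic flow $(V_-,Y_-)$ in all of $\Omega$, with*

$$
\|V_--\bar V_-\|_{C^2}+\|Y_--Y_0\|_{C^2}\le C\sigma,\qquad \|q_--q_0-\sigma D\|_{C^{0,1}}\le C\epsilon\sigma . \tag{2.7}
$$

*Every transonic shock solution with these entrance data coincides with this flow in $\mathcal D_-$.*

*Proof.* Apply the result above to (2.2)–(2.3), with $W=(V-\bar V_-,Y-Y_0)$. The speeds are $0$, $0$ and two numbers close to $\pm1/\xi_1$. The only nonzero initial datum is

$$
h-\bar h_-=\ln\big(1+\sigma q_0e^{gY_0}P_I(Y_0)\big).
$$

By (A1) its derivative vanishes at the corners, so $\theta_\xi=0$ there. The system is invariant under $(\xi,\theta)\mapsto(-\xi,-\theta)$, so the value of $\theta_{\xi\xi}$ computed from the data is zero. The data are therefore compatible, and the first estimate follows. By Lemma 2.1 with $\phi=0$, we obtain a solution of (1.1).

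The pair $(a(h_--\bar h_-),\theta_-)$ solves (1.6) with data $(\sigma P_I,0)$, up to errors in the equations and the data that are $O(\epsilon\sigma)$ in $C^1$. Integration along the reflected straight characteristics shows that it equals $\sigma(p^\aleph,\theta^\aleph)+O(\epsilon\sigma)$ in $C^{0,1}$. Now $B_\xi=0$ gives the second estimate.

For the last assertion, note that (1.1) is a symmetric system in the variables $(h,u,v)$. Its matrix in a unit direction $\nu$ is positive definite when $(u,v)\cdot\nu>1$. Write the equation for the difference of the two flows using the matrices of the given shock solution. In the energy identity the walls contribute nothing, and the front contributes an outgoing flux because $m>1$. If the flows agree for $x\le x_0$, then $u>1$ slightly beyond $x_0$, and Gronwall's inequality extends the agreement. Hence they agree in all of $\mathcal D_-$. ∎

### 2.4. Main results

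The exit conditions of ⟦FBP⟧ and ⟦FBP′⟧ are $p=\Pi(Y,\eta)$, with $\iota=0$ and $\iota=1$ respectively, where

$$
\Pi(y,\eta)=P_{\rm out}(y)+\iota g\,\Delta(y,\eta),\qquad \Delta(y,\eta)=\int_0^yP_{\rm out}(\tau)\,d\tau-q_0M\eta .
$$

**Theorem 2.3.** *Assume (A1). Let $\beta>2$, $0<d<L/2$, $\iota\in\{0,1\}$, and let $\epsilon$ be small. For each $b\in[d,L-d]$ there are a number $\mu(b)$ and a transonic shock solution with $\varphi(0)=b$ and exit pressure $e^{\mu(b)}\Pi$, satisfying (1.10). This pair is unique among those for which $|\mu|$ and the left side of (1.10) are at most $c$. Moreover, $\mu$ has the same zeros as a function $\Lambda$ with*

$$
\big\|\Lambda-g\sigma(\mathcal P-\iota\mathcal R)-\sigma^2\mathcal Q\big\|_{C^{0,1}[d,L-d]}\le C\epsilon^2\sigma . \tag{2.8}
$$

Formula (2.8) shows that the function $\mathcal R$ of [5] comes entirely from the extra term in (1.9).

**Theorem 2.4.** *Assume (A1) and let $\epsilon$ be small. Every transonic shock solution of ⟦FBP⟧ satisfies*

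$$
\int_0^1\big(u(L,y)-a\big)^2\,dy\le C\sigma^2 .
$$

These two results imply the theorems of the introduction.

*Proof of Theorem 1.2.* By (1.8) and Theorem 2.4, a solution can exist only if $g|\mathcal P|\le C\sigma$. ∎

*Proof of Theorem 1.5.* For $\zeta=\xi/\xi_1\in(0,1)$, the formula for $\theta^\aleph$ gives

$$
\mathcal R'(\xi)=-\frac{\kappa^2\xi_1}{q_0}\int_0^\zeta\big(P_I(\tau)-P_I(\tau+1-\zeta)\big)\,d\tau . \tag{2.9}
$$

By (A2), $\mathcal R'\le-c$ on $[d,\min\{L,\xi_1\}-d]$. Take $\iota=1$. On this interval $\Lambda/(g\sigma)$ is within $C(g+\sigma/g)$ of $\mathcal P-\mathcal R$ in $C^{0,1}$. It is therefore strictly increasing, and it has exactly one zero, which lies within $C(g+\sigma/g)$ of $\bar\xi_*$. ∎

*Proof of Theorem 1.6.* By (1.6),

$$
\kappa\int_0^\eta D(b,\tau)\,d\tau=q_0\int_0^b\theta^\aleph(\xi,\eta)\,d\xi . \tag{2.10}
$$

Hence $\mathcal R^2\le\kappa^2\mathcal Q$. By (2.9) it follows that $\mathcal Q(b_1)\ge c$ for $b_1=\frac12\min\{L,\xi_1\}$. Also $\mathcal Q(b)\le Cb^2$. Choose $\lambda_0$ so that $\lambda_0\mathcal Q(b_1)\ge2|\mathcal P|$. Given $\lambda\ge\lambda_0$, choose $d<b_1$ so that $\lambda\mathcal Q(d)\le|\mathcal P|/2$. Both choices are independent of $g$. For $\iota=0$, the continuous function $\Lambda/(g\sigma)=\mathcal P+\lambda\mathcal Q+O(g)$ then changes sign on $[d,b_1]$. ∎

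## 3. A preliminary: a boundary value problem for the Cauchy–Riemann system

Let $S=(0,1)^2$, with coordinates $(z,\eta)$, and let $\mathcal T=W^{1-1/\beta,\beta}(0,1)$.

**Lemma 3.1.** *Let $d\le\ell\le L$, $f_1,f_2\in L^\beta(S)$ and $k_0,k_1\in\mathcal T$. There are unique $k,\theta\in W^{1,\beta}(S)$ and $\mu\in\mathbb R$ such that*

$$
\frac{a^2}{\ell}\theta_z+k_\eta=f_1,\qquad \theta_\eta-\frac\kappa\ell k_z=f_2,\qquad k|_{z=0}=k_0,\qquad k|_{z=1}-\mu=k_1, \tag{3.1}
$$

*and $\theta=0$ at $\eta=0,1$. The solution operator is bounded uniformly in $\ell$.*

*Proof.* After subtracting an extension of the boundary data from $k$, we may assume $k_0=k_1=0$. Integrating the second equation forces $\mu=-\frac\ell\kappa\int_Sf_2$. After subtracting $\mu z$ from $k$, we may assume $\mu=\int_Sf_2=0$.

Now reflect to the torus $(\mathbb R/2\mathbb Z)^2$. Take $k$ odd in $z$ and even in $\eta$, and $\theta$ even in $z$ and odd in $\eta$. Take $f_1$ odd in both variables and $f_2$ even in both. The system is elliptic with constant coefficients and its right side has mean zero. So Fourier series give a unique solution of mean zero, and the Marcinkiewicz multiplier theorem bounds it in $W^{1,\beta}$. By uniqueness it has the stated parities, which yield the boundary conditions. ∎

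## 4. The shock front and the subsonic flow

This section proves Theorem 2.3.

### 4.1. The solution with a given foot $b$

Write the front as $\phi=b+f$ and flatten it by $z=(\xi-\phi)/(L-\phi)$. The derivatives $\partial_\xi$ and $\partial_\eta$ become

$$
\frac{1}{L-\phi}\,\partial_z\qquad\text{and}\qquad\partial_\eta-\frac{(1-z)f'}{L-\phi}\,\partial_z .
$$

The unknown is

$$
X=(k,\theta,f,\mu)\in W^{1,\beta}(S)^2\times C^1[0,1]\times\mathbb R,\qquad \theta|_{\eta=0,1}=0,\quad f(0)=0 .
$$

Let the superscript $\flat$ denote the value of the supersonic flow at $(\phi(\eta),\eta)$. For small $X$ define

$$
t=T(\theta|_{z=0},V^\flat),\qquad m=q^\flat\cos t,\qquad B=B^\flat+J(m),\qquad h=\bar h_++k,
$$

$$
q=\sqrt{2(B-h)},\qquad Y=Y^\flat+(L-\phi)\int_0^z\tan\theta\,dz,\qquad \rho=e^{h-gY}.
$$

Then (2.2), (2.5) and the last relation in (2.4) hold by construction. Five equations remain: the two in (2.3), the boundary conditions

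$$
h=h^\flat+2\ln m\quad(z=0),\qquad h=gY+\ln\Pi(Y,\eta)+\mu\quad(z=1), \tag{4.1}
$$

and (2.6). To define $\Pi$ for all small $X$, we extend $P_I$ and $P_E$ to $[-1,2]$ with bounded $C^2$ norms. Write the five equations as

$$
\mathcal F(X,b)=0\quad\text{in}\quad L^\beta(S)^2\times\mathcal T^2\times C^0[0,1].
$$

The map $\mathcal F$ is $C^1$. Indeed, (2.3) is affine in $\nabla k$ and $\nabla\theta$, and its coefficients are $C^1$ functions of $(X,b)$ with values in $C^0(\overline S)$. Composition with the $C^2$ functions $V_-$ and $Y_-$ is $C^1$ on $C^1[0,1]$. Composition with $\Pi$ is $C^1$ on $W^{1,\beta}(0,1)$, which contains $Y|_{z=1}$. Finally, smooth functions act smoothly on $W^{1,\beta}(S)$ and on $\mathcal T$, because $\beta>2$.

For $g=\sigma=0$ we have $\mathcal F(0,b)=0$. The derivative $\mathcal L_b$ at this point consists of the four left sides of (3.1), with $\ell=L-b$, followed by $f'-\kappa^{-1}\theta|_{z=0}$. By Lemma 3.1 and one integration, $\mathcal L_b$ is invertible, uniformly in $b$.

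For small $g$ and $\sigma$ we claim that

$$
\|D_X\mathcal F-\mathcal L_b\|\le C(\|X\|+\epsilon),\qquad \|\mathcal F(0,b)\|\le C\sigma,\qquad \|\partial_b\mathcal F\|\le C(\|X\|+\sigma). \tag{4.2}
$$

The first bound holds because $M$, $V_-$, $gY_-$ and $\Pi$ are within $C\epsilon$ of the constants $1$, $\bar V_-$, $0$ and $q_0$ in $C^2$. For the second, $X=0$ solves (2.3) exactly. The other three residuals are $O(\sigma)$ by (2.7), since $\Pi(Y_0,\eta)=q_0e^{-gY_0}+O(\sigma)$ in $C^1$. For the third, $b$ enters in only two ways. It enters through $V^\flat$ and $Y^\flat$, whose $b$-derivatives are $O(\sigma)$ in $C^1$, and through $L-\phi$, which always accompanies $k_z$, $\theta_z$ or $\tan\theta$.

By (4.2), the map $X\mapsto X-\mathcal L_b^{-1}\mathcal F(X,b)$ is a contraction of a ball $\|X\|\le\delta_0$, with $\delta_0$ independent of $g$ and $\sigma$. Its fixed point $X(b)$ is $C^1$ in $b$, and

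$$
\|X(b)\|+\|X'(b)\|\le C\sigma . \tag{4.3}
$$

The relations (2.4) and (2.6) now hold, and hence so do the R-H conditions. In particular the mass flux does not jump, so (2.1) holds along the front for the downstream state as well. Lemma 2.1 therefore applies. The functions $Y_-$ and $Y$ join continuously, increase in $\eta$, and equal $0$ and $1$ on the walls. We can thus return to $\mathcal D$, and we obtain a transonic shock solution.

Estimate (1.10) follows from (2.7), (4.3) and $\varphi'=\tan(t-\theta_-)$. Conversely, by Section 2, any solution in the uniqueness class gives a zero of $\mathcal F$ in the ball.

### 4.2. Determination of the shock position

In this subsection $O(r)$ denotes a function of $(b,\eta)$ that is bounded by $Cr$, together with its Lipschitz constant in $b$. Downstream quantities are evaluated at the exit. By (2.7) and (4.3), the quantities

$$
\theta,\quad q-a,\quad t,\quad f,\quad \mu,\quad Y-Y_0,\quad \Delta(Y,\eta)
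$$

are all $O(\sigma)$. Moreover $p=q_0+O(\epsilon)$ and $dy/d\eta=M/(\rho u)=1+O(\epsilon)$.

Insert $p=e^\mu\Pi$ into Lemma 1.1. This gives the exact formula

$$
\Lambda(b):=\frac{\kappa}{q_0}(1-e^{\mu})\int_0^1\Pi\,dy=g\sigma\mathcal P+\iota\,\frac{\kappa g}{q_0}\int_0^1\Delta\,dy+q_0\int_0^1p\,(u-a)^2\,dy . \tag{4.4}
$$

In particular $\mu=O(\epsilon\sigma)$, and so $p=q_0^2P_{\rm in}(Y)+O(\epsilon\sigma)$. The function $gy+\ln P_{\rm in}(y)$ is constant up to an error of size $\sigma$ in $C^2$. Hence

$$
h=h_-(0,\eta)+2\ln q_0+O(\epsilon\sigma).
$$

Bernoulli's law along a whole streamline reads $\frac12q^2+h=\frac12q_0^2+h_-(0,\eta)+J(m)$. Therefore

$$
\tfrac12(q^2-a^2)=J(m)-J(q_0)+O(\epsilon\sigma).
$$

By (2.7), $m=q_0+\sigma D(b,\eta)+O(\epsilon\sigma)$. Since $J'(q_0)=-\kappa^2/q_0^3$, we obtain

$$
u-a=-\frac{\kappa^2}{q_0^2}\,\sigma D(b,\eta)+O(\epsilon\sigma). \tag{4.5}
$$

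So the last term of (4.4) is $\sigma^2\mathcal Q(b)+O(\epsilon\sigma^2)$. Furthermore, by (4.5) and (2.10),

$$
\Delta=\int_0^Y(P_{\rm out}-q_0pu)\,dy=\kappa^2\sigma\int_0^\eta D(b,\tau)\,d\tau+O(\epsilon\sigma)=\kappa q_0\sigma\int_0^b\theta^\aleph\,d\xi+O(\epsilon\sigma).
$$

So the middle term of (4.4) is $-\iota g\sigma\mathcal R(b)+O(\epsilon g\sigma)$. This proves (2.8) and completes the proof of Theorem 2.3. ∎

## 5. The a priori estimate for arbitrary shock solutions

This section proves Theorem 2.4. The solution may be far from the background, and its front may come arbitrarily close to the exit. We work in $\mathcal D_+$ in Eulerian coordinates, and $O(\cdot)$ has its usual meaning. By Lemma 2.2, the upstream flow satisfies (2.7). The proof has six steps.

**Step 1: The shock polar and ellipticity.** Since $m>1$, we have $\cos t\ge c$. Since $q_+<1$, (2.4) gives $m^2-m^{-2}>q_-^2-1$, and so $m^2\ge1+c$. Hence $c|t|\le|\theta_+-\theta_-|\le C|t|$, and on the front

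$$
|\varphi'|+|t|\le C(|\theta_+|+\sigma),\qquad h_+-\bar h_+=2\ln\cos t+O(\sigma)\le C\sigma-c\theta_+^2 . \tag{5.1}
$$

Every streamline in $\mathcal D_+$ starts on the front. With $t$ and $q_+$ taken at its starting point, Bernoulli's law gives

$$
q^2=q_+^2+4\ln\cos t-2(h-\bar h_+)+O(\sigma),\qquad q_+^2=a^2+O(t^2+\sigma). \tag{5.2}
$$

We have $q_+^2+4\ln\cos t\le1-c$. This follows from the second formula when $t$ is small, and from $q_+<1$ otherwise. Also, since $J$ decreases, $B\ge B_-+J(q_-)\ge\frac12a^2+\bar h_+-C\sigma$. Consequently, for a small fixed $\delta>0$,

$$
c\le q^2\le1-c\qquad\text{wherever }|h-\bar h_+|\le2\delta . \tag{5.3}
$$

**Step 2: New unknowns and their boundary values.** Let $\gamma$ be a smooth odd function with $0\le\gamma'\le1$, equal to the identity on $[-\delta,\delta]$ and constant on $[2\delta,\infty)$. Set

$$
k=\gamma(h-\bar h_+),\qquad \omega=e^{-gy}\theta,\qquad \omega_0(y)=\omega(\varphi(y),y),\qquad \omega_L(y)=\omega(L,y).
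$$

Then $|\omega|\le\pi/2$, and $\omega=0$ on the walls. At the exit $k=k_L(y)$, with $\|k_L\|_{C^1}\le C\sigma$.

We claim that on the front $k=K(\omega_0(y),y)$, where $K$ is $C^1$ with bounded derivatives and

$$
K(w,y)\le C\sigma-cw^2,\qquad |K_y(w,y)|\le C(\sigma+gw^2)\qquad\text{for }|w|\le\pi/2 . \tag{5.4}
$$

By (5.1), we can fix $r>0$ so small that $t=T(\theta_+,V_-)$ wherever $|\theta_+|\le r$. For $|\vartheta|\le r$ put

$$
H(\vartheta,y)=h_-+2\ln\big(q_-\cos T(\vartheta,V_-)\big)-\bar h_+,
$$

with $V_-$ evaluated at $(\varphi(y),y)$. Then $H\le C\sigma-c\vartheta^2$, $|H_\vartheta|\le C(|\vartheta|+\sigma)$ and $|H_y|\le C\sigma$.

Take $\delta$ small compared with $r^2$. Then $H<-2\delta$ near $|\vartheta|=r$. By (5.1), also $h_+-\bar h_+<-2\delta$ wherever $|\theta_+|\ge r$. The claim therefore holds with $K=\gamma(H(e^{gy}w,y))$ for $|e^{gy}w|\le r$, and $K=\gamma(-2\delta)$ otherwise.

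**Step 3: Oscillation along segments.** Define

$$
\mathsf e=\gamma'(h-\bar h_+)\big(|\nabla h|^2+|\nabla\omega|^2\big),\quad I(y)=\int_{\varphi(y)}^L\mathsf e\,dx,\quad E=\int_0^1I\,dy,\quad \ell=\max(L-\varphi).
$$

For almost every horizontal or vertical segment $\Sigma\subset\overline{\mathcal D_+}$ containing a point where $|k|\le\delta/2$, we have

$$
\int_\Sigma|dk|+\operatorname*{osc}_\Sigma\,\omega\le C\Big(|\Sigma|\int_\Sigma\mathsf e\Big)^{1/2}. \tag{5.5}
$$

For $k$ this is the Cauchy–Schwarz inequality. If the square root is less than $\delta/2$, then $|k|<\delta$ and $\gamma'=1$ on $\Sigma$, so the same inequality applies to $\omega$. Otherwise we use $|\omega|\le\pi/2$.

Horizontal segments end at the exit, where $|k|\le C\sigma$. So (5.4) and (5.5) give $\omega_0^2\le C\sigma+C(\ell I)^{1/2}$. Using (5.5) again and the boundedness of $\omega$, we get

$$
\sup_x\omega^4(x,y)\le C\big(\sigma^2+\ell I(y)\big)\qquad\text{for a.e. }y. \tag{5.6}
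$$

**Step 4: The Jacobian.** By (2.3),

$$
e^{gy}\omega_s=-q^{-2}h_n-g\theta\sin\theta,\qquad e^{gy}\omega_n=(q^{-2}-1)h_s+g(\sin\theta-\theta\cos\theta).
$$

Both gravity terms are $O(g\omega^2)$. By (5.3), the Jacobian $\mathcal J=k_x\omega_y-k_y\omega_x=\gamma'\,(h_s\omega_n-h_n\omega_s)$ therefore satisfies

$$
\mathcal J\ge c\,\mathsf e-Cg^2\omega^4,\qquad |\mathcal J|\le\mathsf e . \tag{5.7}
$$

Let $G(w,y)=\int_0^wK(w',y)\,dw'$, and let $\mathcal D_y$ be the part of $\mathcal D_+$ below height $y$. Apply Stokes' formula to $k\,d\omega$ and integrate by parts on each side. For almost every $y$ this gives

$$
\iint_{\mathcal D_y}\mathcal J=k_L\omega_0-G(\omega_0,y)+\int_{\varphi(y)}^L(\omega-\omega_0)k_x\,dx+\int_0^y\big(G_y(\omega_0,\cdot)-k_L'\omega_L\big)\,dy' . \tag{5.8}
$$

The formula also holds for $y=1$, where the first three terms on the right vanish.

To justify (5.8) for $H^1$ functions, write $k=(1-z)K(\omega,y)+zk_L+\tilde k$, with $z=(x-\varphi)/(L-\varphi)$. Then $\tilde k$ vanishes on the front and at the exit. Approximate $\omega$ and $\tilde k$ in $H^1$ by $C^1$ functions that vanish on the same sides, and pass to the limit along a subsequence.

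Put $A=\int_0^1|\omega_0|\,dy$ and $N=\int_0^1|\omega_0|^3\,dy$. By (5.4) and (5.5), the last integral in (5.8) is bounded by $C(gN+\sigma A+\sigma E^{1/2})$. Taking $y=1$ and using (5.6) and (5.7), we find for small $g$ that

$$
E\le C(gN+\sigma A+\sigma^2).
$$

For general $y$, the third term on the right of (5.8) is $O(I(y))$ by (5.5). Also $|G(w,y)|\ge c|w|^3-C\sigma|w|$ by (5.4). Solving (5.8) for $G$, taking absolute values and integrating in $y$, we obtain

$$
N\le C(E+gN+\sigma A+\sigma^2).
$$

Since $g$ is small and $A^3\le N$, these two inequalities yield

$$
E+A^3\le C(\sigma A+\sigma^2),\qquad\text{hence}\qquad A\le C\sigma^{1/2},\quad E\le C\sigma^{3/2}. \tag{5.9}
$$

**Step 5: Proof that $\ell E\le C\sigma^2$.** By (5.1) and (5.9), the oscillation of $\varphi$ is at most $C_1\sigma^{1/2}$. If $\ell\le2C_1\sigma^{1/2}$, the claim follows from (5.9).

Otherwise $\mathcal D_+$ contains the rectangle $(L-\ell/2,L)\times(0,1)$. Choose a vertical segment across this rectangle with $\int\mathsf e\,dy\le2E/\ell$. It meets a horizontal segment with $I(y)\le E$, on which $|k|\le\delta/2$ by (5.5) and (5.9). So (5.5) applies to the vertical segment, and $|\omega|\le C(E/\ell)^{1/2}$ on it.

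Moving horizontally from this segment to the front and using (5.5), we get $A\le C(E/\ell)^{1/2}$. Then (5.9) gives $\ell E\le C\sigma(\ell E)^{1/2}+C\sigma^2$, which proves the claim.

**Step 6: The exit velocity.** By Step 5, (5.6) and (5.1),

$$
\int_0^1\omega_L^4\,dy+\int_0^M t^4\,d\psi\le C\sigma^2, \tag{5.10}
$$

since $d\psi\le C\,dy$ along the front. At the exit, (5.2) gives $|u-a|\le C(\sigma+t^2+\omega_L^2)$, with $t$ taken on the same streamline. On the part of the exit where $|\theta|\le1$, (5.3) gives $u\ge c$, so $dy\le C\,d\psi$ there. On the remaining part, $|u-a|\le1\le C\omega_L^2$. Hence (5.10) implies

$$
\int_0^1\big(u(L,y)-a\big)^2\,dy\le C\sigma^2 .
$$

This proves Theorem 2.4. ∎
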